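\documentclass[12pt]{article}

\usepackage[margin=2cm]{geometry}
\usepackage{amsmath,amstext,amsfonts,amsthm,amssymb}
\usepackage{hyperref}

\def\mes{\operatorname{mes}}
\def\dist{\operatorname{dist}}
\def\Im{\operatorname{Im}}
\def\Re{\operatorname{Re}}
\def\EE{\mathbb E}
\def\PP{\mathbb P}
\def\RR{\mathbb R}
\def\cL{\mathcal L}
\def\cM{\mathcal M}
\def\cG{\mathcal G}
\def\cD{\mathcal D}
\def\cF{\mathcal F}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{cl}[prop]{Claim}
\newtheorem{rmk}[prop]{Remark}
\newtheorem{lemma}[prop]{Lemma}

\begin{document}

\title{On the Hausdorff dimension of the set of exceptional energies, and a Jarn\'ik--Besicovitch theorem for random Schr\"odinger operators on trees}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Even where a random Schr\"odinger operator is localised, there is a dense set of energies at which its Green function is not square summable. This set carries the singular continuous spectrum created by rank one perturbations. It is known to have zero Hausdorff dimension on the line, where it comes from non-Lyapunov behaviour of the transfer matrices, and on $\mathbb Z^d$.

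We compute its dimension for the Anderson model on a regular tree, for every branching number and strength of disorder, and in every part of the spectrum. The local dimension is a positive continuous function of the energy. It is smaller than one precisely in the region of fractional moment localisation, where it is determined by the free energy, and it tends to one at the mobility edge according to a square root law. The same function gives the dimension of the set of rank one perturbations with singular continuous spectrum. We also show that, in the localised regime on a general graph of bounded degree, the dimension is positive if and only if the graph grows exponentially.

The proofs rest on a Khinchin-type theorem for the eigenvalues, in which the quality of approximation is measured by the values of the eigenfunctions at the root.
\end{abstract}

\section{Introduction}

\paragraph{Exceptional energies} Let $\mathbb T$ be the tree with root $0$ in which every vertex has $K$ children, and let $|x| = \dist(0,x)$. We consider the random operator
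\begin{equation}\label{eq:H}
(H\psi)(x) = \sum_{y \sim x} \psi(y) + v_x \psi(x)
\end{equation}
on $\ell_2(\mathbb T)$, and its Green function $G(x,y;z) = \langle \delta_x, (H-z)^{-1}\delta_y\rangle$. Let $\mu$ be the spectral measure of $\delta_0$, and let
\[ F(E) = \lim_{\eta \to +0} \sum_x |G(0,x;E+i\eta)|^2 = \int \frac{d\mu(t)}{(t-E)^2}~, \qquad \Lambda = \{ E \in \RR \, : \, F(E) = \infty\}~. \]
Thus $\Lambda$ consists of the energies at which the equation $(H-E)g = \delta_0$ has no solution in $\ell_2$. These definitions make sense on any graph of bounded degree.

The set $\Lambda$ governs both Anderson localisation and its instability. By the criterion of Simon and Wolff \cite{SW}, $\mu$ is almost surely pure point on an interval in which $\Lambda$ almost surely has zero Lebesgue measure. However, Gordon \cite{Gor} and del Rio, Makarov and Simon \cite{dRMS} showed that $\Lambda$ is residual in the support of $\mu$, and that a generic change of the potential at a single site turns dense point spectrum into singular continuous spectrum carried by $\Lambda$. One would therefore like to know how large $\Lambda$ is.

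For $K=1$, at any energy at which the transfer matrices grow at the rate given by the (positive) Lyapunov exponent, there is an exponentially decaying solution. Hence, apart from the eigenvalues, $\Lambda$ is contained in the set of non-Lyapunov behaviour studied by Goldsheid \cite{G80}. Gorodetski and Kleptsyn \cite{GK} proved that the latter set has zero Hausdorff dimension. Goldsheid and Sodin \cite{GS} and Sodin \cite{Sod} found that the threshold for its Hausdorff measure with gauge $\rho$ is the convergence of $\int_0 \rho(t)\,dt/t$; the lower bound in \cite{Sod} comes from a Jarn\'ik-type theorem on approximation by the eigenvalues. In the localised regime on $\mathbb Z^d$, del Rio, Jitomirskaya, Last and Simon \cite{dRJLS} proved that both $\Lambda$ and the set of rank one perturbations having continuous spectrum are zero-dimensional; see \cite{LP} for refinements. In all these results, the dimension is the same for all energies and all strengths of disorder.

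For $K \geq 2$ the model has an Anderson transition, and we shall see that the dimension of $\Lambda$ detects it. From now on $K \geq 2$, and
\begin{equation}\label{eq:assum}
\begin{cases}
&\text{$v_x$ are independent, with a common density $\varrho(v) \leq A/(1+v^2)$, which is}\\
&\text{positive on an open interval $J$ (finite or not) and vanishes outside it.}
\end{cases}
\end{equation}
This includes the uniform, Gaussian and Cauchy distributions of any width. The interior of the almost sure spectrum is $S = J + (-2\sqrt K, 2\sqrt K)$.

Let $\cL$ be the region of localisation in the sense of Aizenman and Molchanov \cite{AM,Aiz}. It is the open set of $E \in S$ for which there exist $\theta \in (0,1)$ and $C, c>0$ such that
\begin{equation}\label{eq:FM}
\sum_{|x|=n} \EE |G(0,x;z)|^\theta \leq C e^{-cn}
\end{equation}
for all $n$ and all $z$ in the upper half-plane which are sufficiently close to $E$. We call a boundary point of $\cL$ in $S$ a mobility edge. At strong disorder $\cL = S$, whereas for weak Gaussian or Cauchy disorder both $\cL$ and $S \setminus \cL$ are non-empty \cite{AM,Aiz,AW}. For $E \in \cL$, consider the free energy of Aizenman and Warzel \cite{AW},
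\[ \varphi(s;E) = \lim_{|x| \to \infty} \frac1{|x|} \log \EE |G(0,x;E+i0)|^s \quad (0 \leq s < 1)~, \qquad \varphi(1;E) = \lim_{s \to 1-0} \varphi(s;E)~. \]
We shall check that it exists, and that it decreases strictly and continuously from $0$ to a value below $-\log K$. The positive number
\[ \Delta(E) = -\log K - \varphi(1;E) \]
plays the r\^ole of the inverse localisation length. Define $d(E)$ by
\[ \varphi(d(E);E) = -\log K \quad \text{for } E \in \cL~, \qquad d(E) = 1 \quad \text{for } E \in S \setminus \cL~. \]
In particular, $0<d<1$ on $\cL$. We write $\dim$ for the Hausdorff dimension and $\mes$ for the Lebesgue measure.

\begin{thm}\label{thm:dim}
Assume (\ref{eq:assum}). Almost surely, for every open interval $I \subset S$,
\begin{equation}\label{eq:dim}
\dim (\Lambda \cap I) = \sup_{E \in I} d(E)~.
\end{equation}
The function $d$ is continuous on $S$. For every compact $I \subset S$ there are $c_I, C_I > 0$ such that
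\begin{equation}\label{eq:sqrt}
c_I \sqrt{\Delta(E)} \leq 1 - d(E) \leq C_I \sqrt{\Delta(E)}~, \qquad E \in \cL \cap I~.
\end{equation}
\end{thm}

That is, the exceptional set has positive dimension however strong the disorder is, and an energy lies in $\cL$ if and only if the dimension of $\Lambda$ in some neighbourhood of it is less than one.

The next theorem measures the instability of localisation. Let $\mu^\lambda$ be the spectral measure of $\delta_0$ for the operator $H + \lambda \langle \delta_0, \cdot \rangle \delta_0$.

\begin{thm}\label{thm:rank}
Assume (\ref{eq:assum}), and let $I \subset \cL$ be an open interval. Almost surely, all the measures $\mu^\lambda$ are singular on $I$, their supports contain $I$, and
\[\begin{split}
\dim \{ \lambda \in \RR \, : \, \text{$\mu^\lambda$ has a non-zero continuous part in $I$}\} &= \sup_{E \in I} d(E)~,\\
\dim \{ \lambda \in \RR \, : \, \text{$\mu^\lambda$ is purely singular continuous in $I$}\} &= \inf_{E \in I} d(E)~.
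\end{split}\]
\end{thm}

The contrast with \cite{dRJLS} is explained by the growth of the graph alone.

\begin{thm}\label{thm:graph}
Consider (\ref{eq:H}) on an infinite connected graph of bounded degree with a marked vertex $0$, and let $h = \limsup_{n \to \infty} \frac1n \log \#\{ x : |x| \leq n\}$. Assume (\ref{eq:assum}), with $\varrho$ bounded away from zero on every finite interval. Let $I$ be a finite open interval such that, for some $\theta \in (0,1)$ and $C,c>0$,
\begin{equation}\label{eq:FMgraph}
\sum_{y \, : \, \dist(x,y) = n} \EE |G(x,y;E+i\eta)|^\theta \leq Ce^{-cn} \qquad \text{for all $x$, $n$, $E \in I$, $\eta \in (0,1)$}~.
\end{equation}
Then almost surely $c' h \leq \dim(\Lambda \cap I) \leq C' h$, where $c', C'>0$ depend only on $\varrho$, $I$, $c$ and the maximal degree.
\end{thm}

\begin{rmk}
An exponent of the same nature as $d(E)$ appears in the physics literature on multifractality in the localised phase; see Monthus and Garel \cite{MG} and Garc\'ia-Mata et al.\ \cite{GM}. The relation (\ref{eq:sqrt}) agrees with the pair of critical exponents, $1/2$ and $1$, reported in \cite{GM}.
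\end{rmk}

\begin{rmk}
We do not address the spectral type outside $\cL$, nor the rate at which $\Delta(E)$ vanishes at a mobility edge. On these questions, see Aizenman and Warzel \cite{AW} and Aggarwal and Lopatto \cite{AL}.
\end{rmk}

\paragraph{Transfer matrices along a path}
Let $H_x$ be the restriction of $H$ to the subtree $\mathbb T_x$ formed by $x$ and its descendants. Let $\Gamma_x(z) = \langle \delta_x, (H_x - z)^{-1} \delta_x\rangle$ and $F_x(z) = \|(H_x-z)^{-1}\delta_x\|^2$. For real $z$ these are understood as limits from above. If $F_x(E)<\infty$, then $\Gamma_x(E)$ exists and is real. We have
\begin{equation}\label{eq:rec}
\Gamma_x = \Big(v_x - z - \sum_y \Gamma_y\Big)^{-1}~, \qquad F_x = |\Gamma_x|^2 \Big(1 + \sum_y F_y\Big)~,
\end{equation}
where the sums are over the children of $x$.

Call a probability measure $\nu$ on $\RR$ a {\em real solution} at $E$ if $(v - E - \gamma_1 - \cdots - \gamma_K)^{-1}$ has law $\nu$ whenever $v \sim \varrho$ and $\gamma_i \sim \nu$ are independent. For a compact $I \subset S$, let $\cM_I$ be the set of such pairs $(E,\nu)$ with $E \in I$, with the topology of weak convergence in $\nu$. Given $(E,\nu)$, let $p$ and $q$ be the densities of
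\[ \xi = v - E - \gamma_1 - \cdots - \gamma_{K-1} \qquad \text{and} \qquad \xi - \gamma_K~, \]
respectively. Take independent copies $\xi_1, \xi_2, \ldots$ of $\xi$, and set
\[ T(\xi) = \begin{pmatrix} \xi & -1 \\ 1 & 0 \end{pmatrix}~, \quad \Phi_n = T(\xi_n) \cdots T(\xi_1)~, \quad \begin{pmatrix} P_n \\ P_{n-1} \end{pmatrix} = \Phi_n \begin{pmatrix} 1 \\ 0 \end{pmatrix}~. \]
These are the transfer matrices of a one-dimensional Anderson model. The sequence $\EE\|\Phi_n\|^{-s}$ is supermultiplicative, so we can define
\[ \varphi_{E,\nu}(s) = \lim_{n\to\infty} \frac1n \log \EE \|\Phi_n\|^{-s} = \sup_n \frac1n \log \EE \|\Phi_n\|^{-s}~, \qquad 0 \leq s \leq 1~. \]

\begin{prop}\label{prop:free}
Assume (\ref{eq:assum}), and let $I \subset S$ be compact. Then $\cM_I$ is compact, and the following holds with constants uniform in $(E,\nu) \in \cM_I$.
\begin{enumerate}
\item[(F1)] $p(t)$, $q(t)$ and the density of $\nu$ are bounded by $C/(1+t^2)$. The functions $p$ and $q$ are positive, and jointly continuous in $(t,E,\nu)$.
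\item[(F2)] $\varphi_{E,\nu}(s)$ is jointly continuous on $[0,1] \times \cM_I$ and strictly decreasing in $s$, and
\[ c(1-s)^2 \leq \varphi_{E,\nu}(s) - \varphi_{E,\nu}(1) \leq C(1-s)^2~. \]
\item[(F3)] $\EE |P_n|^{-s} \leq C_s \exp(n \varphi_{E,\nu}(s))$ for $0<s<1$.
\end{enumerate}
\end{prop}

\begin{prop}\label{prop:loc}
Assume (\ref{eq:assum}). An energy $E \in S$ lies in $\cL$ if and only if there is a real solution $\nu$ at $E$ with $\varphi_{E,\nu}(1) < -\log K$. In this case $F(E)<\infty$ almost surely, $\nu$ is the law of $\Gamma_0(E)$, and $\varphi(s;E) = \varphi_{E,\nu}(s)$. This law depends continuously on $E \in \cL$.
\end{prop}

The criterion in Proposition~\ref{prop:loc} goes back to Abou-Chacra, Anderson and Thouless \cite{AAT}, as do the integral operator and the symmetry behind (F2). For large $K$ they were studied rigorously by Bapst \cite{Bap} and by Aggarwal and Lopatto \cite{AL}. We need the statements for every $K$ and every energy, and prove them in Section~\ref{s:props}.

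\paragraph{Approximation by the eigenvalues}
Let $E_k$ be the atoms of $\mu$, and let $r_k = \mu(\{E_k\})^{1/2}$. Thus $r_k$ is the largest value at the root of a normalised eigenfunction with eigenvalue $E_k$. Since $F(E) \geq r_k^2/(E-E_k)^2$, the function $F$ is large within a distance of order $r_k$ from $E_k$. As in \cite{Sod}, we pass from these intervals to larger ones, for which the question is about Lebesgue measure. In our setting the radii are random, and the relevant ones belong to eigenfunctions which decay atypically slowly.

\begin{thm}\label{thm:Kh}
Assume (\ref{eq:assum}). Let $I \subset S$ be an open interval, and let $0<s<1$.
\begin{enumerate}
\item If $\overline I$ is a compact subset of $\cL$ and $s > d$ on $\overline I$, then almost surely $\mu$ is pure point on $I$ and $\sum_{E_k \in I} r_k^s < \infty$.
\item If $s<d$ on $I$ and almost surely $\mes(\Lambda \cap I) = 0$, then almost surely the inequality $|E - E_k| \leq r_k^s$ has infinitely many solutions $k$ for almost every $E \in I$.
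\end{enumerate}
\end{thm}

Theorem~\ref{thm:Kh} is proved in Section~\ref{s:Kh}. Its second item is related to the resonant delocalisation argument of \cite{AW}, which also counts resonances along atypical paths by the second moment method. To apply it we use a form of the mass transference principle \cite{BV} which allows for countable intersections, in the spirit of Falconer \cite{Fal} and Durand \cite{Dur}. Call an open set $U \subset \RR$ {\em $s$-thick} on an open interval $I$ if for almost every $E \in I$ there are arbitrarily short intervals $[y-r,y+r] \subset U$ with $|E-y| \leq r^s$.

\begin{lemma}\label{l:thick}
If $0<s<1$ and $U_1, U_2, \ldots$ are $s$-thick on $I$, then $\dim (I \cap \bigcap_i U_i) \geq s$.
\end{lemma}
\begin{proof}
Fix $0<s'<s$. We construct a Cantor set and a measure $\sigma$ on it so that $\sigma(B) \leq |B|^{s'}$ for every interval $B$ of the construction. Start from a compact interval in $I$. Let $B$ be an interval of generation $i-1$. By the Vitali theorem, there are finitely many disjoint intervals $[y-r^s,y+r^s] \subset B$, of total length at least $|B|/2$, such that $[y-r,y+r] \subset U_i$ and all the radii $r$ are as small as we please. The intervals $[y-r,y+r]$ are the children of $B$, and the mass of $B$ is divided among them in proportion to $r^s$. A child receives at most $4 \sigma(B) r^s/|B|$. We choose the radii so small that this is at most $(2r)^{s'}$, and that $2r \leq r^s$.

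Let $Q$ be an interval of positive measure. Consider the first generation in which $Q$ meets two intervals; those which it meets are children of a single $B$. If $Q$ meets the child $[y-r,y+r]$, it contains a part of $[y-r^s,y+r^s]$ of length at least $r^s/2$. Hence $\sigma(Q) \leq 8 \sigma(B) |Q \cap B|/|B| \leq 8|Q|^{s'}$, and the Cantor set has dimension at least $s'$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dim} (using Theorem~\ref{thm:Kh})]
By Proposition~\ref{prop:loc} and (F2), $d$ is well defined and continuous on $\cL$. Taking $s = d(E)$ in (F2) gives (\ref{eq:sqrt}). Suppose that points of $\cL$ converge to $E \in S \setminus \cL$. The corresponding real solutions have limit points, and each limit point $\nu$ satisfies $\varphi_{E,\nu}(1) \geq -\log K$ by Proposition~\ref{prop:loc}. Therefore $\Delta \to 0$ and $d \to 1$ along the sequence, so $d$ is continuous on $S$.

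It suffices to prove (\ref{eq:dim}) for a fixed $I$, since every open interval is a union of intervals with rational endpoints. For the upper bound, let $\sup_I d < s < 1$, so that $I \subset \cL$, and let $I'$ be an open interval with compact closure in $I$. If $\dim(\Lambda \cap I') > s$, then by Frostman's lemma $\Lambda \cap I'$ carries a probability measure $\sigma$ with $\sup_y \int |E-y|^{-s} d\sigma(E) < \infty$. By the first item of Theorem~\ref{thm:Kh},
\[ \int \sum_{E_k \in I'} \Big( \frac{r_k}{|E-E_k|} \Big)^s d\sigma(E) < \infty~. \]
As $\mu$ is pure point on $I'$, it follows that $F<\infty$ $\sigma$-almost everywhere, which is a contradiction.

We turn to the lower bound. For almost every $E$, the limit $\Gamma_0(E)$ is almost surely finite and non-zero. For such $E$, (\ref{eq:rec}) shows that $\PP\{F(E)<\infty\} = \PP\{F(E)<\infty\}^K$, so this probability is $0$ or $1$. Hence $\mes(\Lambda \cap I)$ is almost surely constant. If it is positive, then $\dim(\Lambda \cap I) = 1$ and we are done. Otherwise, let $s' < s < \sup_I d$, and apply the second item of Theorem~\ref{thm:Kh} on a subinterval on which $d>s$. The open set $\{F>R\}$ contains the closed interval of radius $r_k/\sqrt{2R}$ about $E_k$, so it is $s'$-thick on this subinterval. By Lemma~\ref{l:thick}, the set $\Lambda = \bigcap_{R \in \mathbb N} \{F>R\}$ has dimension at least $s'$ in $I$.
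\end{proof}

Theorems~\ref{thm:rank} and \ref{thm:graph} are proved in Section~\ref{s:further}.

\section{Proof of Theorem~\ref{thm:Kh}}\label{s:Kh}

\paragraph{Preliminaries}
We begin with facts valid on any graph of bounded degree. Let $\mu_x$ be the spectral measure of $\delta_x$ for $H$. We use two standard results (see \cite{AWbook}), in which the potential at the other sites is arbitrary. The first is spectral averaging, and the second is the a priori bound of \cite{AM}:
\begin{equation}\label{eq:std}
\int_\RR \mu_x(B) \, dv_x = \mes B \quad (B \subset \RR \text{ Borel})~, \qquad \EE_{v_x,v_y} |G(x,y;z)|^s \leq C_s \quad (0<s<1)~.
\end{equation}

Let $H^{(x)}$ be the restriction of $H$ to the complement of $x$, and let $\chi_x = \sum_{y \sim x} \delta_y$. Let $\cD_x$ be the set of real $E$ for which $H^{(x)} - E$ is injective and has $\chi_x$ in its range. For $E \in \cD_x$, set
\[ u_x = \delta_x - (H^{(x)}-E)^{-1}\chi_x~, \quad w_x(E) = E + \langle \chi_x, (H^{(x)}-E)^{-1} \chi_x \rangle~, \quad \tau_x(E) = \frac{|u_x(0)|}{\|u_x\|}~, \]
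and set $\tau_x = 0$ outside $\cD_x$. None of these objects depends on $v_x$. We have $(H-E)u_x = (v_x - w_x(E))\delta_x$, and every $\ell_2$ solution of the eigenvalue equation away from $x$ is a multiple of $u_x$.

If $E \in \cD_x$ and $w_x(E) \neq v_x$, then $G(x,x;E+i0) = (v_x - w_x(E))^{-1}$ is real. Therefore the restriction of $\mu_x$ to $\cD_x$ is carried by $\{w_x = v_x\}$, and at each point of this set $u_x$ is an eigenfunction. Combining this with (\ref{eq:std}), we obtain, for any Borel set $B \subset \cD_x$ which does not depend on $v_x$,
\begin{equation}\label{eq:KR}
\EE_{v_x} \, \mu_x(B) = \int_B \varrho(w_x(E)) \, dE~.
\end{equation}

\begin{lemma}\label{l:upper}
Suppose that almost surely $\mes(I \setminus \cD_x) = 0$ for all $x$. Then $\mu$ is almost surely pure point on $I$, and for $s>0$
\[ \EE \sum_{E_k \in I} r_k^s \leq A \sum_x \int_I \EE \, \tau_x(E)^s \, dE~. \]
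\end{lemma}
\begin{proof}
By (\ref{eq:std}), almost surely $\mu_x(I \setminus \cD_x) = 0$. Hence $\mu_x$ is carried on $I$ by eigenvalues. Let $\psi_k$ be a normalised eigenfunction with eigenvalue $E_k \in I$ and $\psi_k(0) = r_k$. Then $|\psi_k(x)|^2 \leq \mu_x(\{E_k\})$. If $\psi_k(x) \neq 0$, it follows that $E_k \in \cD_x$, and hence $r_k = \tau_x(E_k)$. Thus
\[ \sum_{E_k \in I} r_k^s = \sum_x \sum_{E_k \in I} |\psi_k(x)|^2 r_k^s \leq \sum_x \int_I \tau_x^s \, d\mu_x~, \]
and it remains to use (\ref{eq:KR}).
\end{proof}

On the tree these quantities are explicit. Let $0 = x_0, \ldots, x_n = x$ be the path to $x$. Let $N_i$ be the set of the children of $x_i$ which are not on the path. Define $\Phi_i$ and $P_i$ as in the introduction, from the independent, identically distributed variables
\[ \xi_{i+1}(z) = v_{x_i} - z - \sum_{y \in N_i} \Gamma_y(z)~, \qquad 0 \leq i < n~. \]
Then $u_x(x_i) = (-1)^{n-i}P_i/P_n$, and $u_x = -u_x(x_i)(H_y - z)^{-1}\delta_y$ on $\mathbb T_y$ for $y \in N_i$. Consequently,
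\begin{equation}\label{eq:tree}
w_x = z + \frac{P_{n-1}}{P_n} + \sum_{y \in N_n} \Gamma_y~, \qquad (-1)^n G(0,x;z) = \prod_{i=0}^n \Gamma_{x_i} = \frac{1}{P_n \, (v_x - w_x)}~.
\end{equation}
These identities hold for $\Im z>0$. They also hold almost surely at a real energy $E$ for which $F(E)<\infty$ almost surely, since $P_n$ is a non-zero polynomial in the potential on the path. At such an energy the law of $\Gamma_0(E)$ is a real solution. For almost every such $E$ we have, almost surely, $E \in \cD_x$ and
\begin{equation}\label{eq:tau}
\tau_x(E)^{-2} = \sum_{i=0}^n P_i^2 \Big( 1 + \sum_{y \in N_i} F_y(E) \Big)~.
\end{equation}

The first item of Theorem~\ref{thm:Kh} follows at once. By Proposition~\ref{prop:loc}, Lemma~\ref{l:upper} is applicable on $I$. By (\ref{eq:tau}) and (F3),
\[ \sum_{|x|=n} \EE \, \tau_x(E)^s \leq K^n \, \EE |P_n|^{-s} \leq C_s \big(K e^{\varphi(s;E)}\big)^n~, \]
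and the maximum of $Ke^{\varphi(s;E)}$ over $\overline I$ is less than one.

\paragraph{Reduction of the second item to two claims}
Let $\cF_m$ be the sigma-algebra generated by $(v_x)_{|x| \leq m}$. A random set of vertices $\cG$ will be called {\em admissible} if it is contained in a finite deterministic set $W$ and is determined by the potential outside $W$. We say that $E$ is {\em $s$-resonant} if there exists $c>0$ with the following property. For every $m$ and every $\Omega_0 \in \cF_m$ of positive probability, there are arbitrarily small $\delta>0$ and admissible sets $\cG$, empty outside $\Omega_0$, such that
\begin{align}
\delta^2 \, \EE (\# \cG)^2 &\leq c^{-1} \PP(\Omega_0)~, \label{eq:res1}\\
\EE \sum_{x \in \cG} \int_{E-\delta}^{E+\delta} \varrho(w_x(E')) \, \mathbf 1\{ \tau_x(E')^s \geq \delta \} \, dE' &\geq c \, \PP(\Omega_0)~. \label{eq:res2}
\end{align}

\begin{cl}\label{cl:res}
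On any graph of bounded degree, if $E$ is $s$-resonant, then almost surely $|E-E_k| \leq r_k^s$ for infinitely many $k$.
\end{cl}

\begin{cl}\label{cl:paths}
Under the assumptions of the second item of Theorem~\ref{thm:Kh}, almost every $E \in I$ is $s$-resonant.
\end{cl}

The second item follows from these claims and Fubini's theorem. Note that the integrand in (\ref{eq:res2}) involves one energy at a time. Thus we shall not need to control the Green function uniformly on $[E-\delta,E+\delta]$, where its poles are dense.

\paragraph{Proof of Claim~\ref{cl:res}}
Let $Q = [E-\delta,E+\delta]$, and let
\[ X = \sum_{x \in \cG} \mu_x(Q)~, \qquad X' = \sum_{x \in \cG} \mu_x(Q \cap \{ \tau_x^s \geq \delta\}) \leq X~. \]
By (\ref{eq:KR}) and (\ref{eq:res2}), $\EE X' \geq c\,\PP(\Omega_0)$. If $X'>0$, then some $u_x$ is an eigenfunction with an eigenvalue in $Q$ at which $\tau_x^s \geq \delta$. Hence there is $k$ with $|E - E_k| \leq \delta \leq r_k^s$.

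To bound $\EE X^2$, we adapt the proof of the Minami estimate due to Combes, Germinet and Klein \cite{CGK}. Condition on the potential outside $W$, which fixes $\cG$, and write $\EE_W$ for the conditional expectation. Let
\[ f(t) = \frac{\delta^2}{(t-E)^2+\delta^2} = \delta \Im \frac{1}{t-E-i\delta}~, \qquad Y = \sum_{y \in \cG} \langle \delta_y, f(H) \delta_y\rangle~. \]
Then $X \leq 2Y$, and $\EE_W Y \leq \pi A \delta \, \#\cG$ by (\ref{eq:std}). For $x \in \cG$, let $Y_x$ be obtained from $Y$ by replacing $v_x$ with an independent copy. The replacement changes $f(H)$ by an operator of rank at most $2$ and norm at most $1$, so $Y \leq Y_x + 2$. Averaging first over $v_x$, we get
\[ \EE_W X^2 \leq 2 \sum_{x \in \cG} \EE_W \big[ \mu_x(Q) (Y_x+2) \big] \leq 4A\delta \, \#\cG \, (\pi A \delta \, \#\cG + 2)~. \]
Since $\cG$ is empty outside $\Omega_0$, (\ref{eq:res1}) yields $\EE X^2 \leq C\,\PP(\Omega_0)$. Therefore
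\[ \PP\{X'>0\} \geq (\EE X')^2 / \EE X^2 \geq c_1 \PP(\Omega_0)~, \]
where $c_1>0$ depends only on $c$ and $A$.

Let $\mathcal E$ be the event that for every $\epsilon>0$ there is $k$ with $|E-E_k| \leq \min(\epsilon, r_k^s)$. As $\delta$ can be taken arbitrarily small, $\PP(\mathcal E \cap \Omega_0) \geq c_1 \PP(\Omega_0)$. Thus $\PP(\mathcal E \mid \cF_m) \geq c_1$ for all $m$, and L\'evy's zero-one law gives $\PP(\mathcal E) = 1$. By (\ref{eq:std}), $E$ is almost surely not an atom of $\mu$, so there are infinitely many such $k$. \qed

\paragraph{Proof of Claim~\ref{cl:paths}}
Let $I_0 \subset I$ be the set, of full measure, of the energies at which almost surely $F<\infty$ and (\ref{eq:tau}) holds for all $x$. The map $E' \mapsto (\Gamma_0(E'), F_0(E'))$ is measurable from $I_0$ to the separable space of random vectors with a metric of convergence in probability. By the theorems of Lusin and Lebesgue, it is approximately continuous at almost every $E \in I_0$. Fix such an $E$. For every $\eta>0$, the set
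\[ U_\eta = \big\{ E' \in I_0 \, : \, |E'-E|<\eta~, \ \dist\big( (\Gamma_0,F_0)(E'), (\Gamma_0,F_0)(E) \big) < \eta \big\} \]
has density one at $E$. For small $\eta$, the bounds (F1) hold uniformly on $U_\eta$.

\smallskip\noindent
\textit{Good blocks.} Let $\nu$ be the law of $\Gamma_0(E)$, and let $s<s'<d(E)$. Then $\varphi_{E,\nu}(s') > -\log K$. For $E \in \cL$ this follows from the definition of $d$. For $E \notin \cL$, Proposition~\ref{prop:loc} gives $\varphi_{E,\nu}(1) \geq -\log K$, and we use the strict monotonicity in (F2).

It follows that there are $L \in \mathbb N$ and $M>1$ such that
\[ K^L \, \PP\{\|\Phi_L\| < M\} > M^s~. \]
Indeed, otherwise we would have
\[ K^L \, \EE \|\Phi_L\|^{-s'} = \int_1^\infty s' M^{-s'-1} K^L \, \PP\{\|\Phi_L\|<M\} \, dM \leq \frac{s'}{s'-s} \]
for all $L$, whereas the left-hand side tends to infinity. Choose $\epsilon>0$ so that $K^L\,\PP\{\|\Phi_L\|<M\} > (Me^{3\epsilon})^s$.

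A {\em block} is a descending path of $L$ edges. Its transfer matrix $\Phi(E')$ is the product of the $L$ matrices $T(\xi_i(E'))$ along it. Choose random variables $\Gamma^D_y$, which depend only on the potential in the first $D$ generations of $\mathbb T_y$, in the same way for all $y$, and converge in probability to $\Gamma_y(E)$ as $D \to \infty$. Let $\Phi^D$ be obtained from $\Phi(E)$ by replacing each $\Gamma_y(E)$ with $\Gamma_y^D$. Call the block {\em good} if $\|\Phi^D\|<M$, and let $\kappa$ be the probability of this event.

As $D \to \infty$ and $\eta \to 0$, the difference $\Phi(E') - \Phi^D$ tends to zero in probability, uniformly in $E' \in U_\eta$. By (F1), the second moments of $\log\|\Phi(E')\|$ are bounded. Hence we can fix $D$ and $U = U_\eta$ so that
\begin{equation}\label{eq:block}
\beta := K^L \kappa > (Me^{3\epsilon})^s~, \qquad \EE \big[ \log \|\Phi(E')\| \, \big| \, \text{the block is good} \big] \leq \log M + \epsilon \quad (E' \in U)~.
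\end{equation}
Decreasing $\eta$, we may also assume that $\PP\{F_0(E') > t_0\} \leq 0.3$ for some $t_0$ and all $E' \in U$.

\smallskip\noindent
\textit{The tail of $F$.} We claim that, uniformly in $E' \in U$,
\begin{equation}\label{eq:tail}
\PP\{ F_0(E') > t \} \leq C t^{-a} \qquad \text{for some $a>0$}~.
\end{equation}
Let $Z_x = F_x/(1+\Gamma_x^2)$, evaluated at $E'$. For a child $y$ of the root, write $\Gamma_0^{-1} = \xi^y - \Gamma_y$, where $\xi^y$ has the law of $\xi$ and is independent of $Z_y$. By (\ref{eq:rec}),
\[ Z_0 \geq \frac{F_y}{1 + (\xi^y - \Gamma_y)^2} \geq \frac{Z_y}{2(1+(\xi^y)^2)}~. \]
Choose $R>1$ so that $\PP\{2(1+\xi^2) \leq R\} \geq 0.9$ on $U$, and let $\zeta(t) = \PP\{Z_0>t\}$. Using two children of the root, we obtain for $t \geq t_0$
\[ \zeta(t) \geq 1.8 \, \zeta(Rt) - \zeta(Rt)^2 \geq 1.5 \, \zeta(Rt)~. \]
Thus $\zeta$ decays as a power of $t$. By (F1) so does the tail of $\Gamma_0$, and (\ref{eq:tail}) follows.

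\smallskip\noindent
\textit{The set $\cG$.} Given $m$ and $\Omega_0$, fix a vertex $o$ with $|o| = m+1$. Let $j$ be large, and set
\[ n = m + jL + D + 2~, \qquad \delta = \beta^{-j}~. \]
There are $K^{jL}$ descending paths of length $jL$ starting at $o$, each consisting of $j$ blocks. Call such a path good if all its blocks are good. Extend each path, in a fixed way, to a vertex of level $n$. On $\Omega_0$, let $\cG$ be the set of the vertices so obtained from the good paths; outside $\Omega_0$, let $\cG$ be empty. This set depends only on the potential at the levels up to $n-2$, so it is admissible.

The blocks of one path involve disjoint parts of the potential, and these are independent of $\Omega_0$. Hence a path is good with probability $\kappa^j$, and $\EE \#\cG = \beta^j \PP(\Omega_0)$. If two paths share exactly $i$ blocks, then the blocks of the second path with numbers greater than $i+D+1$ are independent of the event that the first path is good. So both are good with probability at most $\kappa^{2j-i-D-1}$, and
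\[ \EE (\#\cG)^2 \leq \PP(\Omega_0) \sum_{i=0}^j K^{(2j-i)L} \kappa^{2j-i-D-1} \leq \frac{\kappa^{-D-1}}{1-\beta^{-1}} \, \beta^{2j} \, \PP(\Omega_0)~. \]
This is (\ref{eq:res1}).

\smallskip\noindent
\textit{The first moment.} Let $x$ be the endpoint of one of the extended paths, and let $E' \in U$. Write $\PP_x$ and $\EE_x$ for conditioning on $\{x \in \cG\}$. This conditioning affects neither $v_{x_{n-1}}$ nor the potential in $\mathbb T_x$. Averaging over the latter and using (\ref{eq:tree}), we get $\EE_x \, \varrho(w_x(E')) = \EE_x \, q(P_{n-1}/P_n)$. The ratio $P_n/P_{n-1}$ is the sum of $v_{x_{n-1}}$ and a term independent of it, so $|P_{n-1}/P_n| \leq 4A$ with probability at least $1/2$. By (F1) and compactness,
\begin{equation}\label{eq:dos}
\EE_x \, \varrho(w_x(E')) \geq \frac12 \min_{|t| \leq 4A} q(t) \geq 2c_2~,
\end{equation}
where $c_2>0$ does not depend on $E'$, $j$, $m$ or $\Omega_0$.

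Next we estimate $\tau_x(E')$. Under $\PP_x$ the $j$ blocks are still independent. By (\ref{eq:block}) and Chebyshev's inequality, the product of the norms of their transfer matrices is at most $(Me^{2\epsilon})^j$ with probability $1-o(1)$ as $j \to \infty$. The conditioning increases the probability of an event involving a single $\xi_i$, or a single $F_y$ with $y \in \bigcup_i N_i$, by a factor of at most $1/(\kappa \, \PP(\Omega_0))$. Hence, by (F1) and (\ref{eq:tail}), all the $\|T(\xi_i)\|$ and all these $F_y$ are at most $e^{\sqrt j}$ with probability $1-o(1)$.

Every $\Phi_i$ with $i \leq n$ is a product of some complete blocks and at most $m+L+D+2$ other factors, and all the norms are at least one. Thus (\ref{eq:tau}) shows that, with $\PP_x$-probability $1-o(1)$, uniformly in $E' \in U$,
\[ \tau_x(E')^{-1} \leq (Me^{2\epsilon})^j e^{O(\sqrt j)} \leq (Me^{3\epsilon})^j~, \qquad \text{whence} \quad \tau_x(E')^s \geq \delta~. \]
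Since $\varrho \leq A$, we deduce from (\ref{eq:dos}) that for large $j$ the left-hand side of (\ref{eq:res2}) is at least
\[ c_2 \, \beta^j \, \PP(\Omega_0) \, \mes(U \cap [E-\delta,E+\delta]) \geq c_2 \, \PP(\Omega_0)~. \]
This proves Claim~\ref{cl:paths}, and with it Theorem~\ref{thm:Kh}. \qed

\section{The free energy and the region of localisation}\label{s:props}

We write $\langle t \rangle = \sqrt{1+t^2}$.

\begin{proof}[Proof of Proposition~\ref{prop:free}]
\textit{Compactness and (F1).} We have $p,q \leq A$, so the density $t^{-2}q(1/t)$ of $\nu$ is at most $A/t^2$. The convolution of two densities bounded by $C/t^2$ is bounded by $8C/t^2$. Hence $p,q \leq C\langle t\rangle^{-2}$, and then the same bound holds for the density of $\nu$. In particular the real solutions form a tight family. The equation defining them passes to weak limits, as the denominator has no atom at zero. Thus $\cM_I$ is compact.

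We have $p(t) = \EE \varrho(t + E + \gamma_1 + \cdots + \gamma_{K-1})$, and the sum of the $\gamma_i$ has a uniformly bounded density. Approximating $\varrho$ in $L_1$ by compactly supported continuous functions, we see that $p$ is jointly continuous. The same applies to $q$.

To prove that $p$ and $q$ are positive, it suffices to show that the support of $\nu$ is $\RR$. The support has no isolated points, and so its closure in $\RR \cup \{\infty\}$ is invariant under the M\"obius map $t \mapsto (v - E - Kt)^{-1}$ for every $v \in J$. This map is elliptic when $|v-E|<2\sqrt K$. Since $E \in S$, we can choose $v \in J$ for which it is conjugate to an irrational rotation. Then all its orbits are dense.

\smallskip\noindent
\textit{Proof of (F3).} Let $\mathfrak m$ be the uniform probability measure on the set of directions in $\RR^2$, which we represent by unit vectors $e$. For $g \in \mathrm{SL}_2(\RR)$, let $\Xi_s(g) = \int \|ge\|^{-s} d\mathfrak m(e)$. We have $\|ge\| \geq \|g\| \, |\langle e, e_g\rangle|$, where $e_g$ is the most expanded direction. Hence
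\begin{equation}\label{eq:Xi}
\|g\|^{-s} \leq \Xi_s(g) \leq C_s \|g\|^{-s}~, \qquad 0<s<1~.
\end{equation}
For $n \geq 2$, $P_n$ is the scalar product of $(\xi_n,-1)$ and $g\,(\xi_1,1)$, where $g = T(\xi_{n-1}) \cdots T(\xi_2)$. The vectors $(\xi,\pm1)$ have length at least one, and by (F1) their directions have bounded densities with respect to $\mathfrak m$. Averaging over $\xi_n$ and then over $\xi_1$, we get $\EE|P_n|^{-s} \leq C_s \EE\|\Phi_{n-2}\|^{-s}$, which implies (F3).

\smallskip\noindent
\textit{Proof of (F2).} Consider the operator on $L_2(\mathfrak m)$ given by
\[ (\mathcal Q_s f)(e) = \EE \, \|\Phi_2 e\|^{-s} f(\Phi_2 e/\|\Phi_2 e\|)~, \qquad \text{so that} \quad \langle 1, \mathcal Q_s^n 1\rangle = \EE \, \Xi_s(\Phi_{2n})~. \]
The matrix $\Phi_2$ maps $(1,w)$ to $a\,(b,1)$, where $a = \xi_1 - w$ and $b = \xi_2 - 1/a$. Also, $d\mathfrak m = db/(\pi\langle b\rangle^2)$. Therefore the kernel of $\mathcal Q_s$, at the directions of $(1,w)$ and $(b,1)$, is
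\[ k_s(w,b) = \pi \langle w\rangle^s \langle b\rangle^{2-s} \int p(a+w) \, p(b+1/a) \, |a|^{-s} \, da~. \]
This kernel is uniformly bounded for $0 \leq s \leq 2$. Indeed, Jensen's inequality and (F1) give
\[ \int p(a+w) \langle a\rangle^{-s} da \leq \Big( \int p(a+w) \langle a \rangle^{-2} da \Big)^{s/2} \leq C \langle w\rangle^{-s}~. \]
For $|a| \geq 1$ we have $p(b+1/a) \leq C\langle b\rangle^{-2}$, so this part of the integral contributes at most $C\langle b\rangle^{-s}$ to $k_s$. The substitution $a \mapsto 1/a$ interchanges $(w,s)$ and $(b,2-s)$, so the other part contributes at most $C\langle w\rangle^{s-2}$.

The same bounds hold with $p$ replaced by its majorant $C\langle t\rangle^{-2}$. By dominated convergence, $\mathcal Q_s$ is a Hilbert--Schmidt operator which is holomorphic in the strip $0<\Re s<2$ and jointly continuous in $(s,E,\nu)$. For real $s$ its kernel is strictly positive. By Jentzsch's theorem \cite[\S V.6]{Sch}, its spectral radius $\ell(s)>0$ is an algebraically simple eigenvalue with strictly positive right and left eigenfunctions $f_s$ and $f_s^*$, and the rest of the spectrum is smaller in modulus. By analytic perturbation theory, $\ell$ and the normalised $f_s$ are analytic in $s \in (0,2)$, and $\ell$ and its derivatives in $s$ are jointly continuous.

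Write $\varphi = \varphi_{E,\nu}$. By (\ref{eq:Xi}), $\varphi = \frac12 \log \ell$ on $(0,1)$. Jensen's inequality gives $\varphi(1) \leq \varphi(s) \leq s\varphi(1)$ and $-s\,\EE\log\|T(\xi)\| \leq \varphi(s) \leq 0$. Hence the identity extends to $s=1$, and $\varphi$ is jointly continuous on $[0,1] \times \cM_I$.

The action of $g$ on directions has derivative $\|ge\|^{-2}$, and $g^{-1}$ has the same singular values as $g$. Therefore $\Xi_s(g) = \Xi_{2-s}(g^{-1}) = \Xi_{2-s}(g)$. It follows that $\ell(s) = \ell(2-s)$, and in particular $\ell'(1) = 0$.

Let us show that $(\log \ell)''>0$ on $(0,2)$. Put $\tilde f_\epsilon = \sqrt{f_{s-\epsilon} f_{s+\epsilon}}$. By the Cauchy--Schwarz inequality, the operator with kernel $\sqrt{k_{s-\epsilon}k_{s+\epsilon}}$ maps $\tilde f_\epsilon$ to a function not exceeding $\sqrt{\ell(s-\epsilon)\ell(s+\epsilon)} \, \tilde f_\epsilon$. Integrating against $f_s^*$, we get
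\[ \Big( \sqrt{\ell(s-\epsilon)\ell(s+\epsilon)} - \ell(s) \Big) \langle f_s^*, \tilde f_\epsilon\rangle \geq \iint f_s^* \, \Big( \sqrt{k_{s-\epsilon}k_{s+\epsilon}} - k_s \Big) \, \tilde f_\epsilon \, d\mathfrak m \, d\mathfrak m~. \]
Now $\partial_s^2 \log k_s$ is the variance of $\log|a|$ with respect to a probability density, so it is strictly positive. In particular the integrand is non-negative. Divide by $\epsilon^2$, and let $\epsilon \to 0$ along a sequence for which $\tilde f_\epsilon \to f_s$ almost everywhere. Fatou's lemma gives $(\log\ell)''(s)>0$.

Hence $\varphi$ is strictly decreasing on $[0,1]$. By compactness, $\varphi''$ lies between two positive constants on $[1/2,1] \times \cM_I$. This proves the inequalities in (F2) for $s \geq 1/2$, and for $s<1/2$ they follow by monotonicity.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:loc}]
Let $E \in \cL$. By (\ref{eq:FM}), $\EE F(E)^{\theta/2}<\infty$, so the law $\nu$ of $\Gamma_0(E)$ is a real solution. By (\ref{eq:tree}), $|G(0,x;E+i0)|^{-1} = |\Gamma_x^{-1}P_n - P_{n-1}|$, where $n = |x|$ and $\Gamma_x$ is independent of $\Phi_n$. Thus
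\begin{equation}\label{eq:compare}
c \, \EE\|\Phi_n\|^{-s} \leq \EE|G(0,x;E+i0)|^s \leq C_s \, \EE|P_n|^{-s}~, \qquad 0<s<1~.
\end{equation}
Together with (F3), this shows that $\varphi(s;E)$ exists and equals $\varphi_{E,\nu}(s)$. By (\ref{eq:FM}) and Fatou's lemma, $\varphi_{E,\nu}(1) \leq \varphi_{E,\nu}(\theta) < -\log K$.

Conversely, let $\nu$ be any real solution at $E \in S$ with $\varphi_{E,\nu}(1)<-\log K$. Fix $s \in (0,1)$ such that $\omega = K\exp(\varphi_{E,\nu}(s)) < 1$. We first show that
\begin{equation}\label{eq:conv}
\text{as $z \to E$, $\Im z>0$, \ $\Gamma_0(z)$ converges in probability to a variable with law $\nu$.}
\end{equation}
Fix a large $n$. Let $(\tilde\Gamma_x)_{|x|=n}$ be independent variables with law $\nu$, independent of the potential. Define $\tilde\Gamma_x$ for $|x|<n$ by the recursion (\ref{eq:rec}) at the energy $E$. Each $\tilde\Gamma_x$ has law $\nu$, and
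\[ \Gamma_x(z) - \tilde\Gamma_x = \Gamma_x(z) \tilde\Gamma_x \Big( z - E + \sum_y (\Gamma_y(z) - \tilde\Gamma_y) \Big)~, \]
where $y$ runs over the children of $x$. Let $\Pi_x = \pm G(0,x;z)$ be the product of the $\Gamma_y(z)$ along the path from $0$ to $x$. Let $\tilde\Pi_x$ be the product of the $\tilde\Gamma_y$ along the same path with the root omitted. Denoting by $x^-$ the parent of $x$ and iterating, we obtain
\begin{equation}\label{eq:iter}
\frac{\Gamma_0(z) - \tilde\Gamma_0}{\tilde\Gamma_0} = (z-E) \sum_{|x|<n} \Pi_x \tilde\Pi_x + \sum_{|x|=n} \big( \Pi_x \tilde\Pi_{x^-} - \Pi_{x^-} \tilde\Pi_x \big)~.
\end{equation}

Let $|x|=n$. The factor $\tilde\Pi_{x^-}$ depends neither on $v_0$ nor on $v_x$. By (\ref{eq:std}), and by (F3) applied as in (\ref{eq:compare}),
\[ \EE|\Pi_x \tilde\Pi_{x^-}|^s \leq C \, \EE|\tilde\Pi_{x^-}|^s \leq C (\omega/K)^n~. \]
For the other term, (\ref{eq:tree}) applied to the path from $x_1$ to $x^-$ gives
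\[ |\tilde\Pi_x| = |\tilde\Gamma_x| \, |\tilde P_{n-2}|^{-1} \, \Big| v_{x^-} - E - \frac{\tilde P_{n-3}}{\tilde P_{n-2}} - \sum_{y \, : \, y^- = x^-} \tilde\Gamma_y \Big|^{-1}~. \]
Here the $\tilde P_i$ are distributed as $P_i$, and do not depend on $v_0$, on $v_{x^-}$, or on the $\tilde\Gamma_y$ in the sum. Moreover, $\Pi_{x^-}$ does not depend on these $\tilde\Gamma_y$. We average over $\tilde\Gamma_y$ for one sibling $y \neq x$, then over $\tilde\Gamma_x$, using (F1) both times, and then over $v_0$ and $v_{x^-}$, using (\ref{eq:std}). This yields
\[ \EE|\Pi_{x^-}\tilde\Pi_x|^s \leq C \, \EE|\tilde P_{n-2}|^{-s} \leq C(\omega/K)^n~. \]
Thus the $s$-th moment of the second sum in (\ref{eq:iter}) is at most $C\omega^n$, uniformly in $z$. For fixed $n$, the first term tends to zero in probability as $z \to E$. Hence $\Gamma_0(z)$ satisfies the Cauchy criterion in probability, and its law tends to $\nu$. This is (\ref{eq:conv}).

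Now let $a_n(z) = \EE|P_n(z)|^{-s}$. The determinant $P_{n+n'+1}$ is an affine function of $v_{x_n}$, and its leading coefficient is the product of independent copies of $P_n$ and $P_{n'}$. Therefore
\[ a_{n+n'+1}(z) \leq C_s \, a_n(z) \, a_{n'}(z)~. \]
In particular $a_n(z) \leq C_s^n$. This holds for every exponent less than one, so the variables $|P_n(z)|^{-s}$ are uniformly integrable. By (\ref{eq:conv}) and (F3), $\lim_{z \to E} a_L(z) \leq C(\omega/K)^L$ for every $L$. Choose $L$ so that $C_s K^{L+1} a_L(z) \leq 1/2$ for $z$ close to $E$. For these $z$,
\[ \sum_{|x|=n} \EE|G(0,x;z)|^s \leq C_s K^n a_n(z) \leq C \, 2^{-n/(L+1)}~, \]
so $E \in \cL$. Finally, (\ref{eq:conv}) identifies $\nu$ with the law of $\Gamma_0(E)$, and shows that $\Gamma_0(E') \to \Gamma_0(E)$ in probability as $E' \to E$ in $\cL$.
\end{proof}

\section{Rank one perturbations, and other graphs}\label{s:further}

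\begin{proof}[Proof of Theorem~\ref{thm:rank}]
We use the Aronszajn--Donoghue theorem (see \cite{SW}). For $\lambda \neq 0$, the atoms of $\mu^\lambda$ are exactly the points $E \notin \Lambda$ with $\Gamma_0(E) = -1/\lambda$, and the continuous part of $\mu^\lambda$ is carried by $\Lambda$. Almost surely $\mes(\Lambda \cap I) = 0$, so every $\mu^\lambda$ is singular on $I$. By Theorem~\ref{thm:Kh}, the $E_k$ are dense in $I$. Weyl's theorem, applied in the cyclic subspace of $\delta_0$, shows that the support of every $\mu^\lambda$ contains $I$.

Denote the two sets in the theorem by $\Theta(I)$ and $\Theta'(I)$. For every open subinterval $I' \subset I$ we have $\Theta'(I') \subset \Theta(I)$ and $\Theta'(I) \subset \Theta(I')$. Since $d$ is continuous, it is enough to prove that, for every $I$,
\[ \dim \Theta(I) \leq \sup_I d~, \qquad \dim \Theta'(I) \geq \inf_I d~. \]

The first inequality follows from spectral averaging with respect to a singular measure (cf.\ Marx \cite{Marx}). Suppose that $\sup_I d < s < \dim\Theta(I)$. The set $\Theta(I)$ is Borel, so by Frostman's lemma it carries a probability measure $\sigma$ with $\sigma([t-\eta,t+\eta]) \leq C\eta^s$. The Stieltjes transform of $\mu^\lambda$ at $E+i\eta$ equals $(\lambda - w)^{-1}$, where $w = -1/\Gamma_0(E+i\eta)$ satisfies $\Im w \geq \eta$. Hence
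\[ \int \mu^\lambda([E-\eta,E+\eta]) \, d\sigma(\lambda) \leq 2\eta \int \Im \frac{1}{\lambda - w} \, d\sigma(\lambda) \leq C \eta \, (\Im w)^{s-1} \leq C\eta^s~. \]
Since $\dim(\Lambda \cap I)<s$ by Theorem~\ref{thm:dim}, we get $\mu^\lambda(\Lambda \cap I) = 0$ for $\sigma$-almost every $\lambda$. This contradicts the definition of $\Theta(I)$.

For the second inequality, let $0<s<\inf_I d$. For $E \notin \Lambda$ the function $g_E(t) = (t-E)^{-1}$ lies in the real space $L_2(\mu)$, and
\[ \|g_E\|^2 = F(E)~, \qquad \Gamma_0(E) - \Gamma_0(E') = (E-E') \langle g_E, g_{E'}\rangle~. \]
Let $g$ run over a countable dense subset of $L_2(\mu) \setminus \{0\}$. The sets
\[ B_g = \{ E \in I \setminus \Lambda \, : \, \|g_E - g\| \leq \|g\|/10 \} \]
cover $I \setminus \Lambda$. On $B_g$ the difference quotients of $\Gamma_0$ lie between $\|g\|^2/2$ and $2\|g\|^2$. So the restriction of $\Gamma_0$ to $B_g$ extends to an increasing bi-Lipschitz map $\Psi_g$ of $\RR$ onto itself.

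The open set $U_g = \{F > 4\|g\|^2\} \cup (\RR \setminus \overline I)$ is disjoint from $B_g$. As in the proof of Theorem~\ref{thm:dim}, it is $s'$-thick on $\RR$ for every $s'<\inf_I d$. Hence $\Psi_g(U_g)$ is $s$-thick on $\RR$, and by Lemma~\ref{l:thick} the set $\bigcap_g \Psi_g(U_g)$ has dimension at least $s$. This set is disjoint from $\Gamma_0(I \setminus \Lambda)$. Therefore $-1/t \in \Theta'(I)$ for each of its points $t \neq 0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:graph}]
If $x$ and $y$ are connected, $G(x,y;z)$ is a non-zero function of bounded type in the upper half-plane. So for almost every $E$ its boundary value is almost surely finite and non-zero. The same is true after the removal of finitely many vertices. Below we work with these boundary values. By (\ref{eq:FMgraph}) and Fatou's lemma, $\EE\|G(\cdot,x)\|^\theta$ is bounded uniformly in $x$ and $E \in I$. Thus for almost every $E \in I$, almost surely, $E \in \cD_x$ and
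\[ \tau_x(E) = |G(0,x)| \, / \, \|G(\cdot,x)\|~. \]

\smallskip\noindent
\textit{Upper bound.} The equation for $G(\cdot,x)$ at the vertex $x$ shows that $\|G(\cdot,x)\|^{-1} \leq C(1+|v_x|)$. As $\tau_x$ does not depend on $v_x$, we may restrict $v_x$ to a bounded set, and obtain $\EE\tau_x^s \leq C\,\EE|G(0,x)|^s$. For $s<\theta$, H\"older's inequality and (\ref{eq:FMgraph}) then give
\[ \sum_{|x|=n} \EE \, \tau_x(E)^s \leq C \, \big(\#\{|x| \leq n\}\big)^{1-s/\theta} e^{-cns/\theta}~. \]
This is summable in $n$ when $s>\theta h/(h+c)$. Lemma~\ref{l:upper} and the argument in the proof of Theorem~\ref{thm:dim} show that $\dim(\Lambda \cap I) \leq \theta h/(h+c) \leq h/c$.

\smallskip\noindent
\textit{Lower bound.} Assume $h>0$. By Claim~\ref{cl:res} and Lemma~\ref{l:thick}, it suffices to show that every $E \in I$ is $s$-resonant, with $s<1$ a fixed multiple of $h$. Fix $m$ and $\Omega_0 \in \cF_m$. Let $m+2 \leq |x| \leq n$, and let $E' \in I$ be typical in the sense above.

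Choose a shortest path $B$ from $0$ to $x$. Let $y_1, \ldots, y_l$, where $l \leq Cn$, be the vertices outside $B$ which are adjacent to $B$. Let $G_j$ be the Green function at $E'$ with $y_1, \ldots, y_j$ removed. Then $|G_l(0,x)|^{-1}$ is the absolute value of the determinant of $H - E'$ restricted to $B$. By the Schur complement formula,
\[ \frac{G_{j-1}(0,x)}{G_j(0,x)} = \frac{v_{y_j} - a_j}{v_{y_j} - b_j}~, \qquad b_j = E' + \sum_{y,y' \sim y_j} G_j(y,y')~, \]
where $a_j$ and $b_j$ do not depend on $v_{y_j}$. Therefore
\[ \log_+ \frac1{|G(0,x)|} \leq \sum_{y \in B} \log(2+|v_y - E'|) + \sum_{j=1}^l \Big( \log_+|v_{y_j} - b_j| + \log_+ \frac{1}{|v_{y_j} - a_j|} \Big)~. \]
By (\ref{eq:assum}) and (\ref{eq:std}), each term has bounded expectation. To see this one only needs to average over the potential at the corresponding vertex and at its neighbours. So for the vertices at distance at least $m+2$ from the root, the same bound holds conditionally on $\Omega_0$. The number of the remaining terms is bounded independently of $n$.

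Thus, for large $n$, the conditional expectation of the right-hand side is at most $C_1 n$, where $C_1 \geq h$ depends only on $\varrho$, $I$ and the maximal degree. Conditionally on $\Omega_0$, each of the following three events has probability at most $1/4$ for large $n$:
\[ |G(0,x)| < e^{-4C_1 n}~, \qquad \|G(\cdot,x)\| > e^n~, \qquad |w_x(E')| > R~. \]
Here $R$ does not depend on $m$ or $\Omega_0$, because $w_x$ has the same form as $b_j$. Consequently
\[ \EE \Big[ \varrho(w_x(E')) \, \mathbf 1\{\tau_x(E') \geq e^{-(4C_1+1)n}\} \, \Big| \, \Omega_0 \Big] \geq \frac14 \inf_{[-R,R]} \varrho > 0~. \]
Let $W = \{x : m+2 \leq |x| \leq n\}$, let $\cG = W$ on $\Omega_0$ and $\cG = \varnothing$ otherwise, and let $\delta = 1/\#W$. There are arbitrarily large $n$ for which $\delta \leq e^{-hn/2}$. For these $n$, (\ref{eq:res1}) and (\ref{eq:res2}) hold with $s = h/(8C_1+2)$.
\end{proof}

\end{document}
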